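\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\on}{\operatorname}
\newcommand{\cA}{{\cal A}}\newcommand{\cD}{{\cal D}}\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}\newcommand{\cG}{{\cal G}}\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}\newcommand{\cN}{{\cal N}}\newcommand{\cU}{{\cal U}}
\newcommand{\ZZ}{{\mathbb Z}}\newcommand{\QQ}{{\mathbb Q}}\newcommand{\FF}{{\mathbb F}}
\newcommand{\VV}{{\mathbb V}}\newcommand{\KK}{{\mathbb K}}\newcommand{\A}{{\mathbb A}}
\newcommand{\sG}{{\mathsf G}}\newcommand{\one}{{\mathbf 1}}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\Sp}{\on{Sp}}\newcommand{\ASp}{\on{ASp}}\newcommand{\SL}{\on{SL}}
\newcommand{\EL}{\on{ELag}}\newcommand{\Hom}{\on{Hom}}\newcommand{\Spec}{\on{Spec}}
\newcommand{\hA}{\widehat{\ASp}}\newcommand{\hE}{\widehat{\EL}}
\newcommand{\Fr}{\on{Fr}}\newcommand{\Gr}{\on{Gr}}\newcommand{\tr}{\on{tr}}
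\newcommand{\RG}{\on{R\Gamma}}\newcommand{\D}{\on{D}}\newcommand{\IC}{\on{IC}}
\renewcommand{\H}{{\on{H}}}
\newtheorem{Lm}{Lemma}\newtheorem{Th}{Theorem}\newtheorem{Pp}{Proposition}
\theoremstyle{remark}\newtheorem{Rem}{Remark}
\theoremstyle{definition}\newtheorem{Def}{Definition}
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1}.}
\newcommand{\Sec}[1]{\par\bigskip\centerline{\scshape #1}\nopagebreak\medskip}
\newcommand{\Par}[1]{\par\medskip\noindent #1\ }

\begin{document}
\title{Geometric Weil representation over Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $k$ be an algebraically closed field of characteristic $p>0$. For $p=2$, Genestier and Lysenko geometrized the Weil representation attached to a symplectic $k$-vector space with a lifting to $W_2(k)$. We do this for every $p$ and every symplectic $W(k)$-module of finite length, with no lifting and for the whole affine symplectic group. We do it also over every local field with residue field $k$. We find the exact order of the metaplectic extension, for all modules of finite length and for the loop group over $W(k)[1/p]$. We then answer the questions of Genestier and Lysenko on presentations of their group stack and on their two Weil categories.
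\end{abstract}

\Sec{1. Introduction}

\Par{1.1} The geometrization of the Weil representation \cite{W} began with a 1982 letter from Deligne to Kazhdan. In odd characteristic it was carried out by Gurevich and Hadani \cite{GH1,GH3} for vector spaces over $k$, and by Lafforgue and Lysenko \cite{LL} over $k((t))$.

In characteristic two, Gurevich and Hadani \cite{GH2} showed that the classical Weil representation lives on a fourfold cover of the affine symplectic group $\ASp(V)$. The geometric theory is due to Genestier and Lysenko \cite{GL}. They start from a free symplectic $W_2(k)$-module $\tilde V$ and set $V=\tilde V/2\tilde V$. They glue a $\ZZ/4\ZZ$-gerb over the variety of free lagrangians in $\tilde V$, and deduce an extension $\hat G$ of $G=\Sp(\tilde V)$ by $B(\ZZ/4\ZZ)$. Their main theorem gives a $\hat G$-equivariant perverse sheaf of canonical intertwining operators. Among later works on more general Heisenberg groups, \cite{Ly} constructs canonical models for finite symplectic groups of odd order, and \cite{T} studies Gauss sums on commutative unipotent groups.

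We extend the theorem of \cite{GL} to all symplectic $W(k)$-modules of finite length and to local fields. In particular, we get a geometric Weil representation over $2$-adic fields of any ramification. To our knowledge, none was available in mixed characteristic, even for $p$ odd.

The method of \cite{GL} does not apply here. The variety of lagrangians need not be smooth or homogeneous, and a lagrangian may have no transverse one at all. So we define the gerb as a moduli stack: it classifies invertible intertwining kernels with a normalization. The convolution property and equivariance are then formal, and the main point is that such kernels exist locally.

Several ideas are borrowed. The normalization is a form of Zarhin's trick \cite{Za}. Local existence uses descent from Demazure varieties, as does the construction of the determinant line bundle by Bhatt and Scholze \cite{BS}. Idempotents are used as in \cite{BD}. A categorical Stone--von Neumann theorem, for abelian schemes, appears in \cite{Po}.

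\Par{1.2} {\scshape Notation} Set $W=W(k)$, $W_m=W/p^m$ and $Z=W[1/p]/W$. By a scheme we mean the perfection of a separated $k$-scheme of finite type; it is smooth if it is the perfection of a smooth one. Perfection does not change \'etale sheaves. Functors and stacks are defined on the \'etale site of such schemes. A $W$-module $P$ of finite length is viewed as the group scheme $\Spec R\mapsto P\otimes_W W(R)$. As a scheme, it is an affine space.

Fix $\ell\ne p$ and write $\D(S)$ for the bounded constructible derived category of $\Qlb$-sheaves. A faithful character $\psi$ of $\QQ_p/\ZZ_p$ gives the Artin--Schreier--Witt sheaf $\cL_\psi$ on $Z$. For $f:S\to Z$ set $\Psi(f)=(-f)^*\cL_\psi$. One has compatible isomorphisms $\Psi(f+f')\simeq\Psi(f)\otimes\Psi(f')$ and $\Psi(\Fr\circ f)\simeq\Psi(f)$. For a linear $f:P\to Z$, the sheaf $\Psi(f)$ is constant only if $f=0$.

Write $\mu_d\subset\Qlb^*$ for the constant group of $d$-th roots of unity. Set
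$$e=2\ \text{ for $p$ odd},\qquad e=4\ \text{ for } p=2.$$
Central extensions of a sheaf of groups $\cG$ by $B(\mu_e)$ are classified by $\H^3(B\cG,\mu_e)$, cf. \cite{Br}. The {\it order} of an extension is the least $d\mid e$ such that it is induced from an extension by $B(\mu_d)$. Equivalently, its push-forward under the $d$-th power map $\mu_e\to\mu_{e/d}$ splits.

\Sec{2. Heisenberg groups and motivations}

\Par{2.1} Let $V$ be a $W$-module with a bilinear form $\beta:V\times V\to Z$. Set $\omega(x,y)=\beta(x,y)-\beta(y,x)$; orthogonals are taken for $\omega$. The Heisenberg group is $H(V)=V\times Z$ with
$$(v,z)(v',z')=(v+v',z+z'+\beta(v,v')).$$
Call $(V,\beta)$ a {\it finite datum} if $V$ has finite length and $\omega$ is perfect. Call a submodule $N$ {\it admissible} if $N\subset N^\perp$ and $\beta(N,N^\perp)=0$. Then $\beta$ descends to $N^\perp/N$.

\begin{Def} A {\it Heisenberg datum} is a pair $(V,\beta)$ with a decreasing sequence of admissible submodules $N_i$, such that each $V_i=N_i^\perp/N_i$ is a finite datum and $V=\varinjlim_i\varprojlim_j N_i^\perp/N_j$. This formula makes $V$ an ind-pro-scheme.
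\end{Def}

There are three basic examples.
\begin{itemize}
\item[(a)] Finite data, with $N_i=0$ for large $i$. In \cite{GL} one has $p=2$ and $2V=0$, and the center $W_2$ used there is $\frac14W/W\subset Z$.
\item[(b)] The space $\VV$ over $W[1/p]$ with base $x_1,y_1,\ldots,x_r,y_r$. Let $\tilde\beta(x_a,y_a)=1$, the other values on the base being zero, and let $\beta=\tilde\beta\bmod W$. Here $N_i=p^i\Lambda$, where $\Lambda$ is the lattice spanned by the base.
\item[(c)] The space $k((t))^{2r}$, where $\beta$ is the residue of the analogous form, with values in $k=p^{-1}W/W$.
\end{itemize}

\Par{2.2} Call a map $\alpha$ to $Z$ {\it quadratic} if $\alpha(ax)=a^2\alpha(x)$ for Witt vectors $a$, and its polarization $\alpha(x+y)-\alpha(x)-\alpha(y)$ is bilinear. If $\alpha$ is also additive then $2\alpha=4\alpha$, so $2\alpha=0$. Hence
\begin{equation}\label{additive}
\text{an additive quadratic map is of the form $\Fr\circ\lambda$ with $\lambda$ linear.}
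\end{equation}
On a direct sum of cyclic modules, any symmetric form $(b_{ij})$ is a polarization, namely that of $\sum_{i<j}b_{ij}x_ix_j+\sum_i b'_ix_i^2$ with $2b'_i=b_{ii}$. So, for a finite datum, $H(V)$ depends only on $\omega$, up to an isomorphism $(v,z)\mapsto(v,z+\alpha(v))$ with $\alpha$ quadratic.

If a finite datum has exponent $p^m$, any $x,y$ with $\omega(x,y)=p^{-m}$ span an orthogonal summand $W_m^2$. By induction, every finite datum has the {\it normal form}
\begin{equation}\label{normal}
V=N^\perp/N,\qquad N=\textstyle\bigoplus_a\,(p^{m_a}Wx_a\oplus Wy_a)\subset\VV,\qquad m_a\ge1 .
\end{equation}

\Par{2.3} An $S$-point of $\ASp(V)$ is an automorphism $(v,z)\mapsto(gv,z+a(v))$ of $S\times H(V)$ over $S$, with $g$ linear and $a$ quadratic. In example (b), let $\sG$ be the loop group $\Spec R\mapsto\Sp_{2r}(W(R)[1/p])$ and $\sG^+$ the stabilizer of $\Lambda$. One maps $\sG$ to $\ASp(\VV)$ by
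$$a_g(v)=\tfrac12\big(\tilde\beta(gv,gv)-\tilde\beta(v,v)\big).$$

Let $V$ be finite and $S=\Spec R$. An {\it enhanced lagrangian} over $S$ consists of:
\begin{itemize}
\item a finitely generated $W(R)$-submodule $L\subset V(R)$, whose image $L_s$ at each $s\in S(k)$ satisfies $L_s=L_s^\perp$;
\item a quadratic map $\alpha_L$ on $L$ with polarization $\beta$.
\end{itemize}
Thus $\tau_L(x)=(x,\alpha_L(x))$ is a homomorphism. For $p$ odd, $\alpha_L$ is determined by $L$, and $\ASp(V)=\Sp(V)$.

In the form (\ref{normal}), the preimage of $L$ in $N^\perp(R)$ is a projective self-dual lattice. Indeed, all its fibres have the same volume. So generators forming a base at one point form a base at nearby points, and generate there by Cramer's rule, $R$ being reduced. Enhanced lagrangians therefore form a scheme $\EL(V)$, affine over a closed subscheme of the Witt vector affine Grassmannian $\Gr=\sG/\sG^+$ of \cite{Zh,BS}. By self-duality, $L$ is represented by the closed subscheme $L^\perp\subset S\times V$.

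For a general datum set $\EL(V)=\varinjlim\EL(V_i)$, and view its points as submodules of $V$. The group $\ASp(V)$ acts on it.

\Par{2.4} Here is the idea of the normalization. Set $s=e/2$ and fix an $s\times s$ matrix $J$ over $W$ with ${}^tJJ=-1$:
$$J=\sqrt{-1}\quad(p\ \text{odd}),\qquad J=\begin{pmatrix}\zeta&\zeta^2\\-\zeta^2&\zeta\end{pmatrix},\quad \zeta^2+\zeta+1=0\quad(p=2).$$
It identifies $(V,\beta)^s$ with $(V,-\beta)^s$. At the level of functions, the $s$-th tensor power of each model of the Heisenberg representation thus acquires a bilinear form. An intertwining operator whose $s$-th power respects these forms is unique up to $\mu_e$.

\Sec{3. Main results}

\Par{3.1} In Section 4 we define a convolution category $\cD_S$. For finite $V$, it is the category of $(Z,\cL_\psi)$-equivariant complexes on $S\times H(V)$, restricted to $S\times V$. Write $\cD_S(L,M)$ for the subcategory of objects invariant under $L$ on the left and $M$ on the right, and $\one_L$ for the unit of $\cD_S(L,L)$. For a $k$-point $L$, let $\cH_L$ be the category of left $L$-invariant perverse sheaves (see 4.4).

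\begin{Th}\label{main} Let $V$ be any Heisenberg datum. There exist a $\mu_e$-gerb $\hE(V)\to\EL(V)$ and a central extension
$$1\to B(\mu_e)\to\hA(V)\to\ASp(V)\to1$$
acting on it. For $S$-points $\hat L,\hat M$ of the gerb over $L,M$, there are objects $F_{\hat L,\hat M}\in\cD_S(L,M)$, compatible with base change, with the following properties.
\begin{itemize}
\item[1)] There are isomorphisms $F_{\hat L,\hat L}\simeq\one_L$ and $F_{\hat L,\hat M}\ast F_{\hat M,\hat N}\simeq F_{\hat L,\hat N}$ satisfying the unit and associativity constraints.
\item[2)] $F$ is $\hA(V)$-equivariant.
\item[3)] If $V$ is finite of length $2n$ and $S$ is irreducible, then $\IC_S\otimes F_{\hat L,\hat M}[-n]$ is an irreducible perverse sheaf on $S\times V$.
\item[4)] For $k$-points, convolution with $F_{\hat L,\hat M}$ is an equivalence $\cH_M\to\cH_L$. The group stack $\hA(V)$ acts by functors on the Weil category $\cH_L$.
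\item[5)] Over $\EL(V_i)$, the gerb and $F$ are those of $V_i$.
\end{itemize}
\end{Th}

Theorem 1 of \cite{GL} is the case $p=2$, $2V=0$, pulled back to the lagrangians of $\tilde V$ and to $\Sp(\tilde V)$ (Proposition \ref{compare}). The next two results show that $e$ cannot be lowered.

\begin{Th}\label{order} Let $V\ne0$ be a finite datum. The order of $\hA(V)$ is $1$ if $p$ is odd. For $p=2$, it is $4$ if the $W$-module $V$ has a direct summand isomorphic to $k$, and $2$ otherwise.
\end{Th}

\begin{Th}\label{loop} For every $p$ and $r\ge1$, the pull-back of $\hA(\VV)$ to $\sG$ has order exactly $2$. So a nontrivial extension of $\sG$ by $B(\mu_2)$ acts on the Weil category of $\VV$.
\end{Th}

Let $E$ be any finite extension of $W[1/p]$. The trace form embeds the loop group of a symplectic space over $E$ in a group $\sG$. So it also gets an extension by $B(\mu_2)$ and a Weil category.

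Finally, we settle three questions raised in (\cite{GL}, 1.1, 3.3 and 7.1.8). The first answer is the one expected there.

\begin{Th}\label{questions} Let $p=2$ and $\tilde V\neq 0$, and let $\hat G$ be the group stack of \cite{GL}.
\begin{itemize}
\item[1)] $\hat G$ is not a quotient $G_1/G_0$ of algebraic groups with $G_0$ abelian and mapping to the center of $G_1$.
\item[2)] $\hat G$ is the quotient stack of a crossed module $G_0\to G_1$ of affine algebraic groups, with $G_0$ abelian.
\item[3)] The functor $W(\tilde V)\to W(\hat\cL(\tilde V))$ from the Weil category of \cite{GL} to the non-ramified one, given by restriction to the unit of $H(V)$, is an equivalence.
\end{itemize}
\end{Th}

\Par{3.2} Theorem \ref{main} is proved in Sections 4 and 5, Theorem \ref{order} in Section 6, Theorem \ref{questions} in Section 7, and Theorem \ref{loop} in Section 8.

\Par{3.3} {\scshape Comments on open problems} We do not treat the $K$-theoretic description of $\hat G$ or the Howe correspondence, also asked for in \cite{GL}. Our crossed module is not explicit. For ramified $E$ we construct the extension, but do not prove that it is nontrivial.

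\Sec{4. Intertwining kernels}

\Par{4.1} For finite $V$, set $\cD_S=\cD_S(V)=\D(S\times V)$, with the convolution
$$K\ast K'=\on{sum}_!\big((K\boxtimes_SK')\otimes\Psi(\beta)\big).$$
For $h=(v,z)\in H(V)(S)$, let $\delta_h$ be $\Psi(z)$ placed on the graph of $v$. Then $\delta_h\ast\delta_{h'}\simeq\delta_{hh'}$, and $\delta=\delta_1$ is the unit. For a general datum set
$$\cD_S(V)=\varinjlim_i\varprojlim_j\D(S\times N_i^\perp/N_j),$$
all transition functors being $!$-direct images. By the projection formula, convolution passes to the limit. An isomorphism of Heisenberg groups $(v,z)\mapsto(gv,z+a(v))$ induces the monoidal equivalence $K\mapsto gK:=g_!(K\otimes\Psi(a))$. All of this commutes with base change.

\Par{4.2} As in \cite{BD}, a {\it closed idempotent} is an arrow $u:\delta\to I$ such that $u\ast I$ and $I\ast u$ are invertible. Then $I\ast\cD_S$ is the full subcategory of those $K$ for which $u\ast K$ is invertible, and $I\ast\cD_S\ast I$ is monoidal with unit $I$. Invertibility of an arrow is checked on fibres. So two closed idempotents with isomorphic fibres at all $k$-points are canonically isomorphic, via $I\to I\ast I'\gets I'$.

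For a module $P$ of finite length, the dualizing complex $\KK_P$ is a closed idempotent for the usual convolution on $P$. Its $!$-image under a linear surjection $P\to P'$ is $\KK_{P'}$. So $\KK_P$ also makes sense for a projective limit of such modules.

Our statements are local on $S$, so we assume that lagrangians come from an affine base. Choose a linear surjection $\rho:S\times P\to L$ with $P$ as above, and set
$$\one_L=\rho_!\big(\KK_P\otimes\Psi(\alpha_L\circ\rho)\big).$$
Since $\tau_L\rho$ is a homomorphism, this is a closed idempotent. Its fibres are $\KK_{L_s}\otimes\Psi(\alpha_L)$. Hence it is independent of $\rho$, and $g\one_L=\one_{gL}$. Define $\one_{N_i}$ in the same way, with $\alpha=0$.

Set $\cD_S(L,M)=\one_L\ast\cD_S\ast\one_M$. For finite $V$, take $P$ of finite length. As usual for a connected unipotent group, $\one_L\ast\cD_S$ consists of the complexes equivariant for the action of $P$ through $\tau_L\rho$. For $x\in L\cap M$ one has
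\begin{equation}\label{stab}
\tau_L(x)\,(v,0)\,\tau_M(x)^{-1}=\big(v,\ \omega(x,v)+\alpha_L(x)-\alpha_M(x)\big).
\end{equation}
So an object of $\cD_S(L,M)$ vanishes at $(s,v)$ unless $\Psi$ of the last coordinate in (\ref{stab}) is constant on $L_s\cap M_s$.

\begin{Lm}\label{reduction} Direct image gives a monoidal equivalence $\one_{N_i}\ast\cD_S(V)\ast\one_{N_i}\to\cD_S(V_i)$. For $L,M\in\EL(V_i)(S)$, it identifies the categories $\cD_S(L,M)$ formed in $V$ and in $V_i$.
\end{Lm}
\begin{proof} Working in each $V_j$ with $j$ large, we may assume $V$ finite. By (\ref{stab}) for $L=M=N_i$, a bi-invariant complex is supported on $N_i^\perp$. There $\beta(N_i,\cdot)=\beta(\cdot,N_i)=0$, so invariance means that the complex is a pull-back from $S\times V_i$. The fibres of $N_i^\perp\to V_i$ are affine spaces, so $!$-direct image is an equivalence on such complexes. It is monoidal and sends $\one_L$ to $\one_{L/N_i}$.
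\end{proof}

\Par{4.3} We need the Stone--von Neumann theorem in families.

\begin{Lm}\label{SvN} The functor $A\mapsto A\otimes\one_L$ is a monoidal equivalence $\D(S)\to\cD_S(L,L)$.
\end{Lm}
\begin{proof} We may assume $V$ finite. Let $\pi:L\to S$ be the projection. The map $\rho$ is onto on points with values in any affine scheme, so it has a section. Thus $S\times P\simeq L\times_S\ker\rho$ over $L$. It follows that $\one_L\simeq\Psi(\alpha_L)\otimes\pi^*B$ for some $B\in \D(S)$ with $\pi_!\pi^*B\simeq\Qlb$.

By (\ref{stab}), any $K\in\cD_S(L,L)$ is supported on $L$. Set $A_K=\pi_!(K\otimes\Psi(-\alpha_L))$. Base change gives $K\simeq\one_L\ast K\simeq A_K\otimes\one_L$, functorially in $K$. For $K=A\otimes\one_L$, the projection formula gives $A_K\simeq A$.
\end{proof}

A {\it kernel} is an invertible object $K\in\cD_S(L,M)$. That is, $K\ast K'\simeq\one_L$ and $K'\ast K\simeq\one_M$ for some $K'\in\cD_S(M,L)$. For a kernel $K$, Lemma \ref{SvN} gives an equivalence
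\begin{equation}\label{equiv}
\D(S)\to\cD_S(L,M),\qquad A\mapsto A\otimes K .
\end{equation}
So two kernels differ by an invertible object of $\D(S)$, that is, by a shifted local system of rank one.

\begin{Lm}\label{point} Let $V$ be finite of length $2n$, and let $S=\Spec k$.\\
1) There is a kernel $K=\cE[n+\dim C]\in\cD_S(L,M)$, where $\cE$ is a rank one local system on a coset $C$ of $L+M$. We call it {\rm standard}. Its inverse is standard.\\
2) Convolution with $K$ is a perverse t-exact equivalence $\one_M\ast\cD_S\to\one_L\ast\cD_S$.
\end{Lm}
\begin{proof} 1) By (\ref{additive}), $\alpha_L-\alpha_M=\Fr\circ\lambda$ on $L\cap M$. The $v$ such that $\omega(\cdot,v)+\lambda$ vanishes on $L\cap M$ form a coset $C$ of $L+M$. It is an orbit of $L\times M$, with connected stabilizer on which the twist (\ref{stab}) is trivial. So it carries an equivariant local system $\cE$ of rank one.

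For the pair $(M,L)$ we get $K'$ supported on $-C$. The stalk $(K\ast K')_0$ is the integral over $C$ of a rank one local system, shifted by $2n+2\dim C$. This local system is invariant under translation by $L+M$, so it is constant. Hence the stalk is $\Qlb[2n]$, and $K\ast K'\simeq\one_L$ by Lemma \ref{SvN}. Likewise $K'\ast K\simeq\one_M$.

2) Let $C_0\subset C$ be a section of $C\to C/M$, and set $K_0=\cE|_{C_0}[\dim C_0]$. Then $K\simeq K_0\ast\one_M$. For $A\in\one_M\ast\cD_S$ perverse, $K\ast A\simeq K_0\ast A$ is the $!$-image of a perverse sheaf under an affine map. So it lies in perverse degrees $\ge0$ (\cite{BBD}, 4.1.2). The same holds for the inverse functor, so both are t-exact.
\end{proof}

\begin{Lm}\label{perverse} Let $V$ be finite of length $2n$, let $S$ be irreducible, and let $K$ be a kernel with standard fibres. Then $\IC_S\otimes K[-n]$ is an irreducible perverse sheaf.
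\end{Lm}
\begin{proof} Let $i:T\to S$ be locally closed. The functor $i^!$ commutes with smooth pull-back, so it preserves equivariance. The equivalences (\ref{equiv}) commute with $i_!$, hence with its right adjoint:
$$i^!(A\otimes K)\simeq i^!A\otimes i^*K.$$
Stratify $S$ by smooth $T$ such that $i^*\IC_S$ and $i^!\IC_S$ have lisse cohomology. The fibres of $K[-n]$ are irreducible perverse sheaves. So, by generic base change, we may arrange that each $i^*K[\dim T-n]$ is irreducible perverse. The support and cosupport conditions for $\IC_S$ now show that $\IC_S\otimes K[-n]$ is the intermediate extension of its restriction over the open stratum.
\end{proof}

\Par{4.4} For finite $V$ and a $k$-point $L$, let $\cH_L$ consist of those $A\in\one_L\ast\cD_k$ for which $A[-n]$ is perverse. In general, let $\cH_L$ be the union of the $\cH_{L/N_i}$, embedded by Lemma \ref{reduction}. The perversity condition says that the $!$-image of $A[-\dim L/N]$ on $V/N$ is perverse for all small open submodules $N$. So it does not depend on $i$, and $g\cH_L=\cH_{gL}$ for $g\in\ASp(V)(k)$.

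\Par{4.5} {\scshape Local existence} Recall that the $h$-topology is generated by open covers and proper surjections.

\begin{Pp}\label{exist} For $L,M\in\EL(V)(S)$, a kernel in $\cD(L,M)$ exists over an $h$-cover of $S$.
\end{Pp}
\begin{proof} By Lemma \ref{reduction}, we may replace $V$ by a finite datum, and then, using (\ref{normal}), by $\VV$. Write $L\sim M$ if a kernel exists over $S$. This is an equivalence relation preserved by $\sG(S)$. Set $L_0=(\Lambda,0)$. It suffices to show that $L\sim L_0$ after an $h$-cover.

\Step1 Suppose that $L$ and $M$ have the same underlying lattice. It is projective and self-dual, so (\ref{additive}) gives $\alpha_M-\alpha_L=\Fr\circ\,\omega(w,\cdot)$ for some $w\in\VV(S)$. Set $h=(w,0)$. The closed idempotents $\delta_h\ast\one_L\ast\delta_{h^{-1}}$ and $\one_M$ have isomorphic fibres, so they agree. Thus $\delta_h\ast\one_L$ is a kernel, and $L\sim M$.

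\Step2 The $g\in\sG(S)$ with $gL_0\sim L_0$ form a subgroup. It contains $\sG^+(S)$ by Step 1, and the constant points $\sG(k)$ by Lemma \ref{point}.

\Step3 Let $I\subset\sG^+$ be the Iwahori subgroup and $P_i\supset I$ the minimal parahoric subgroups. Every bounded part of $\Gr$ is covered by the images of finitely many Demazure varieties $P_{i_1}\times^I\cdots\times^IP_{i_b}/I$, and these are proper (\cite{Zh}, Section 1.4). So we may assume that the map $S\to\Gr$ given by $L$ factors through one of them.

The projective line $P_i/I$ has two charts, with sections $t\mapsto u_i([t])\dot s_i$ and $t\mapsto\dot s_iu_i([t])\dot s_i$. Here $u_i$ is the simple affine root subgroup, which lies in $I$, and $\dot s_i\in\sG(k)$ lifts the simple reflection. Hence, Zariski locally, the lattice of $L$ is $g\Lambda$, where $g$ is a product of elements of $\sG^+(S)$ and $\sG(k)$. Then $L\sim gL_0$ by Step 1, and $gL_0\sim L_0$ by Step 2.
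\end{proof}

\Sec{5. The gerb and canonical intertwining operators}

\Par{5.1} Set $\bar V=(V,-\beta)$ and $\bar L=(L,-\alpha_L)$. The map $(v,z)\mapsto(-v,z-\beta(v,v))$ is an anti-isomorphism $H(V)\to H(\bar V)$. It takes $L$ to $\bar L$, because $\beta(x,x)=2\alpha_L(x)$ on $L$. It induces a functor $K\mapsto K^t$ which reverses convolution.

The matrix $J$ of 2.4 gives an isomorphism $(v,z)\mapsto(Jv,z)$ from $H(V^s)$ to $H(\bar V^s)$. For any quadratic $\alpha$ one has $\alpha^{\oplus s}\circ J=-\alpha^{\oplus s}$, since ${}^tJJ=-1$. So $J$ takes $L^s$ to $\bar L^s$. Both maps intertwine the action of $(g,a)\in\ASp(V)$ with that of $(g,-a)\in\ASp(\bar V)$.

For a kernel $K\in\cD_S(L,M)$, define an invertible $\cN(K)\in\D(S)$, using Lemma \ref{SvN}, by
$$J(K^{\boxtimes s})\ast(K^t)^{\boxtimes s}\simeq\cN(K)\otimes\one_{\bar L^s}.$$
Then $\cN(A\otimes K)\simeq A^{\otimes e}\otimes\cN(K)$. Over a point, if $K$ is standard then so are both factors on the left. By Lemma \ref{point}, $\cN(K)$ thus lies in degree zero if and only if the fibres of $K$ are standard.

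\begin{Def} A {\it normalized kernel} is a kernel $K$ with an isomorphism $\nu:\cN(K)\simeq\Qlb$. Write $\hat Y(L,M)$ for the fibred category over $S$ of normalized kernels and their isomorphisms.
\end{Def}

\begin{Pp}\label{gerb} $\hat Y(L,M)$ is a $\mu_e$-gerb over $S$ for the \'etale topology.
\end{Pp}
\begin{proof} By (\ref{equiv}), two normalized kernels differ by a rank one local system $A$ with a trivialization of $A^{\otimes e}$. This is the same as a $\mu_e$-torsor, and the automorphism sheaf of an object is $\mu_e$.

The constructible $\Qlb$-complexes form an $h$-sheaf of $\infty$-categories (\cite{HS}, Theorem 2.2). By (\ref{equiv}), a kernel has no negative self-extensions, after any base change. So descent data on kernels are effective; their inverses and normalizations descend as well. Thus $\hat Y(L,M)$ is an $h$-stack.

By Proposition \ref{exist}, a kernel $K$ exists over some $h$-cover, which we may take normal. Shift $K$ on each component so that one fibre is standard. Then $\cN(K)$ is a character of the fundamental group. After a finite \'etale cover, this character takes values so close to $1$ that it has a continuous $e$-th root $A$. Then $A^{-1}\otimes K$ can be normalized.

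So $\hat Y(L,M)$ is a $\mu_e$-gerb for the $h$-topology. \'Etale cohomology with torsion coefficients satisfies $h$-descent (\cite{BM}, Theorem 5.4). Hence the class of the gerb comes from $\H^2_{et}(S,\mu_e)$, and vanishes \'etale locally.
\end{proof}

\Par{5.2} Given normalized kernels $(K,\nu)$ and $(K',\nu')$, we normalize $K\ast K'$ by applying first $\nu'$ and then $\nu$ to
$$J(K^{\boxtimes s})\ast J(K'^{\boxtimes s})\ast(K'^t)^{\boxtimes s}\ast(K^t)^{\boxtimes s}.$$
For three factors, both bracketings give the contraction from the inside outwards. So we get an associative composition
$$\hat Y(L,M)\times\hat Y(M,N)\to\hat Y(L,N)$$
with units $\one_L$. Composition with a fixed object is a morphism of $\mu_e$-gerbs, hence an equivalence. So each normalized kernel has a normalized inverse. By 5.1, this structure is $\ASp(V)$-equivariant. It is also preserved by the equivalence of Lemma \ref{reduction}, which commutes with $\boxtimes$, $J$ and $K\mapsto K^t$.

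\begin{proof}[Proof of Theorem \ref{main}] Fix a $k$-point $L_0$ of $\EL(V)$. Let $\hE(V)$ classify the pairs $\hat L=(L,K_L)$ with $K_L\in\hat Y(L,L_0)$. Let $\hA(V)$ classify the pairs $(g,K)$ with $K\in\hat Y(L_0,gL_0)$. Set
$$(g,K)(g',K')=(gg',K\ast gK'),\qquad (g,K)\hat L=(gL,\ gK_L\ast K^{-1}),$$
$$F_{\hat L,\hat M}=K_L\ast K_M^{-1}.$$
By Proposition \ref{gerb}, we get a $\mu_e$-gerb and a central extension by $B(\mu_e)$. A $k$-point of $\hat Y(L_0,L_0')$ identifies these constructions for two choices of the base point.

Properties 1) and 2) follow by cancelling $K_M^{-1}\ast K_M$ and $K^{-1}\ast K$. Property 3) is Lemma \ref{perverse}. For 5), take $L_0\in\EL(V_i)$ and use Lemma \ref{reduction}. The first part of 4) is Lemma \ref{point}. Finally, an $S$-point $(g,K)$ acts on $\one_{L_0}\ast\cD_S$ by $A\mapsto K\ast gA$, and $k$-points preserve $\cH_{L_0}$.
\end{proof}

If $V=V'\oplus V''$, the restriction of $\hA(V)$ to $\ASp(V')$ is $\hA(V')$. The identification is $K\mapsto K\boxtimes\one_{L''_0}$.

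\Sec{6. The order of the metaplectic extension}

\Par{6.1} Let $V$ be of length $2n$ and in the form (\ref{normal}). Let $X=\bigoplus W_{m_a}x_a$ and $L_0=(X,0)$.

\begin{Lm}\label{connected} The affine group $\ASp(V)$ is connected. For $p$ odd, $\hA(V)$ splits.
\end{Lm}
\begin{proof} By 2.2, $\ASp(V)$ maps onto $\Sp(V)$, and the kernel is a vector space. Let $p^m$ be the exponent of $V$. Again by 2.2, $\Sp(V)$ acts transitively on $O=\{(x,y)\mid\omega(x,y)=p^{-m}\}$. The stabilizer is $\Sp(V')$ with $V'$ shorter than $V$.

The map $(x,y)\mapsto p^{m-1}x$ makes $O$ an iterated fibration in affine spaces over $p^{m-1}V-\{0\}$, and $\dim p^{m-1}V\ge2$. So $O$ is connected, and for $p$ odd its cohomology with coefficients in $\mu_2$ vanishes in degrees $1$ and $2$. By induction, the same holds for $\Sp(V)$ and its powers. The simplicial spectral sequence then gives $\H^3(B\Sp(V),\mu_2)=0$.
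\end{proof}

\Par{6.2} Following Weil \cite{W}, we compute on the big cell. Let $\cG$ be either $\ASp(V)$ or $G_{r,m}=\Sp_{2r}(W/2p^m)$. In the second case $V=W_m^{2r}$ and $\beta=p^{-m}\tilde\beta$, with $\tilde\beta$ the standard form, and $G_{r,m}$ acts by
$$a_g(v)=\big(\tilde\beta(gv,gv)-\tilde\beta(v,v)\big)/2p^m.$$
For $p=2$, the map $G_{n,1}\to\ASp(V)$ is the map $\xi$ of \cite{GL}.

Identify $\Hom(X,Z)$ with $X$ by the pairing $\sum p^{-m_a}u_av_a$. Define $c_g:X\to X$ by $x\mapsto\omega(gx,\cdot)$. For $G_{r,m}$, we take $c_g$ to be the corresponding matrix over $W/2p^m$. Let $\Omega\subset\cG$ be the dense open subset where $c_g$ is invertible. Let $\Omega_2$ be the set of $(g,h)$ with $g,h,gh\in\Omega$.

Over $\Omega$, set $K_g=\one_{L_0}\ast\one_{gL_0}[-n]$. By (\ref{stab}), $\one_L\ast A\ast\one_L=0$ whenever $A|_L=0$. So, for the transverse pair $L=L_0$, $M=gL_0$, restriction to $0\in M$ gives an isomorphism
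\begin{equation}\label{restr}
\one_L\ast\one_M\ast\one_L\simeq\one_L[2n].
\end{equation}
This and the symmetric formula show that $K_g$ is a kernel. The same formula for $\bar V^s$ shows that $\cN(K_g)$ is constant. Choosing $\nu$, we get a section of the extension over $\Omega$. Define a $\mu_e$-torsor $\gamma$ on $\Omega_2$, viewed also as a local system, by
$$K_g\ast gK_h\simeq\gamma(g,h)\otimes K_{gh}.$$

Restriction to $0\in V$ gives $\gamma=\RG_c(X,\Psi(Q))[n]$, taken in the family over $\Omega_2$. Here $Q$ is defined by
$$\tau_{L_0}(l)\,\tau_{gL_0}(gx)\,\tau_{ghL_0}(ghz)=(0,Q(x)),\qquad l,z\in X,\quad l+gx+ghz=0.$$
One has $z=-c_{gh}^{-1}c_gx$. The map $Q$ is quadratic, with polarization $\omega(l,gx')=-\omega(hz,x')$. So the polarization corresponds to the automorphism
$$\phi=c_hc_{gh}^{-1}c_g$$
of $X$. For $G_{r,m}$, substituting $a_g$ gives more precisely $Q(x)={}^tx\phi x/2p^m$.

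If the $d$-th power of the extension splits over $\cG$, compare the splitting with the section $K_g$. This gives a $\mu_{e/d}$-torsor $\cE$ on $\Omega$ with
\begin{equation}\label{cob}
\gamma(g,h)^d\simeq\cE(g)\otimes\cE(h)\otimes\cE(gh)^{-1}\qquad\text{on }\Omega_2 .
\end{equation}

\begin{Lm}\label{chunk} Let $p=d=2$. If (\ref{cob}) holds for a $\mu_2$-torsor $\cE$, then the square of the extension splits over $\cG$.
\end{Lm}
\begin{proof} Since $\cG$ is affine, $\H^2(\cG,\ZZ/2\ZZ)=0$ by Artin--Schreier theory. So the square has a section $\sigma$ over $\cG$. Let $T$ be the torsor $\sigma(g)\sigma(h)\sigma(gh)^{-1}$ on $\cG^2$. By (\ref{cob}), there is a torsor $\cE'$ on $\Omega$ with $T\simeq\cE'(g)\cE'(h)\cE'(gh)^{-1}$ on $\Omega_2$.

Fixing $h\in\Omega(k)$, we see that $\cE'$ extends over $\Omega h^{-1}$. These sets cover the smooth connected group $\cG$. So $\cE'$ extends to $\cG$, and the isomorphism extends to $\cG^2$. Twisting $\sigma$, we may assume $T$ trivial. The failure of associativity is then a constant $\varepsilon\in\mu_2$, as $\cG^3$ is connected. The pentagon axiom gives $\varepsilon^3=\varepsilon^2$, so $\varepsilon=1$.
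\end{proof}

\Par{6.3} {\scshape Upper bound} Let $p=2$. Let $\cA$ be the pull-back of the Artin--Schreier sheaf under the homomorphism $W_2^*\to\A^1$, $[u](1+2[b])\mapsto b$. It is a nonconstant multiplicative local system of order two.

\begin{Pp}\label{upper} Assume that $\cG=G_{r,m}$, or that $\cG=\ASp(V)$ and all $m_a\ge2$. Then $\gamma^2\simeq\cA(\det\phi)$, and the extension has order at most $2$ over $\cG$.
\end{Pp}
\begin{proof} In both cases $c_g$ reduces to a matrix over $W_2$; in the second case this is because $X/4X$ is free. So $\det c_g$ and $\det\phi$ are defined in $W_2^*$.

The scheme $\Omega_2$ and the form $Q$ are defined over $\FF_2$. Take a point of $\Omega_2(\FF_q)$, and let $O=W(\FF_q)$. Lift $Q$ to $\tilde Q(x)=\frac12\,{}^txBx$, with $B$ symmetric over $O[1/2]$. Let $D=\on{diag}(2^{m_a})$. Then $DB$ lifts $\phi$, so it lies in $\on{GL}_r(O)$. Hence the dual of $O^r$ for $B$ is $DO^r$, and $\tilde Q$ is integral on it.

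We use two formulas for the Weil index $w$ (\cite{W}, nos. 27 and 28):
$$\sum_{x\in O^r/DO^r}\psi(\tr\tilde Q(x))=q^{n/2}\,w(\tilde Q),\qquad w(\tilde Q)^2=(\det B,-1)\,w(x^2/2)^{2r}.$$
Here $(\cdot,\cdot)$ is the Hilbert symbol of $O[1/2]$. One has $(2,-1)=1$. For a unit $v\equiv[u](1+2[b])$ modulo $4$, one has
$$(v,-1)=(\on{Norm}v,-1)_{\QQ_2}=(-1)^{\tr b}.$$
So the trace function of $\gamma^2\otimes\cA(\det\phi)$ is constant on $\Omega_2(\FF_q)$ for each $q$. By the Chebotarev theorem, this rank one local system is geometrically constant. Now (\ref{cob}) holds with $d=2$ and $\cE(g)=\cA(\det c_g)$, and Lemma \ref{chunk} applies.
\end{proof}

\Par{6.4} {\scshape Lower bounds} Let $p$ be arbitrary, $R=W/2p^m$ and $\cG=G_{1,m}=\SL_2(R)$. Then $\gamma=\Gamma(c_gc_h/c_{gh})$, where
$$\Gamma(u)=\RG_c\big(W_m,\Psi(ux^2/2p^m)\big)[m],\qquad u\in R^*.$$
The map $(c_g,c_h,c_{gh}):\Omega_2\to(R^*)^3$ has a section: take $g$ antidiagonal and $h$ with lower right entry zero. So $\Gamma$ is a rank one local system. For $p=2$, Proposition \ref{upper} gives $\Gamma^2\simeq\cA$.

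\begin{Lm}\label{SL2} Let $\cE$ be any rank one local system on $\Omega$ satisfying (\ref{cob}). Then $\cE(g)\simeq\Gamma(c_g)^d$, and $\Gamma(uv)^d\simeq\Gamma(u)^d\otimes\Gamma(v)^d$.
\end{Lm}
\begin{proof} Let $B$ be the upper triangular subgroup and $U\subset B$ the unipotent matrices. For $b\in B$ one has $\gamma(bg,h)=\gamma(g,h)$. So (\ref{cob}) gives
$$\cE(bg)\cE(g)^{-1}\simeq\cE(bg')\cE(g')^{-1},\qquad g'=gh.$$
This holds on a dense open subset of $B\times\Omega\times\Omega$, hence everywhere. Thus $\cE(bg)\simeq\chi(b)\cE(g)$ for a local system $\chi$ on $B$, and $\chi(bb')\simeq\chi(b)\chi(b')$. For a general diagonal $t$, the map $u\mapsto tut^{-1}u^{-1}$ is an automorphism of $U$. So $\chi|_U$ is constant.

The same argument works on the right. Since $\Omega\simeq U\times R^*\times U$, we get $\cE(g)\simeq\cE_1(c_g)$ for some $\cE_1$. On the section above, (\ref{cob}) reads
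$$\Gamma(uv/w)^d\simeq\cE_1(u)\cE_1(v)\cE_1(w)^{-1}.$$
Set $v=w=1$ for the first assertion, and $w=1$ for the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}] By Lemma \ref{connected} and Proposition \ref{upper}, only the lower bounds for $p=2$ remain. Restricting to a summand, assume $V=W_m^2$.

If the extension splits, Lemma \ref{SL2} with $d=1$ gives $\cA(u)\simeq\Gamma(u)^2\simeq\Gamma(u^2)$. The last sheaf is constant, by the substitution $x\mapsto ux$. This is a contradiction.

Now let $m=1$, and suppose that the square splits over $\ASp(V)$. Then (\ref{cob}) holds on $\SL_2(W_2)$ with $d=2$ and with $\cE$ pulled back from $\ASp(V)$. By Lemma \ref{SL2}, $\cE(g)\simeq\cA(c_g)$. This is not constant on the cosets of the scalar subgroup $1+2W_2$. But that subgroup maps trivially to $\ASp(V)$, a contradiction.
\end{proof}

\begin{Rem} Lemma \ref{SL2} allows any rank one local system $\cE$. So no other way of normalizing the kernels can lower these orders.
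\end{Rem}

\Sec{7. The group stack of Genestier and Lysenko}

\Par{7.1} Let $p=2$, let $\tilde V$ be free symplectic of rank $2n>0$ over $W_2$, and let $V=\tilde V/2\tilde V$. We use the notation of \cite{GL}: $\cL(\tilde V)$ is the variety of free lagrangians, $\cU(\tilde N)$ is the open subset of those transverse to $\tilde N$, and $\epsilon:\cL(\tilde V)\to\EL(V)$ and $\xi:G\to\ASp(V)$ are the natural maps.

\begin{Pp}\label{compare} For a suitable identification $\ZZ/4\ZZ\simeq\mu_4$, one has $\hat\cL(\tilde V)\simeq\epsilon^*\hE(V)$. Further, $\hat G\simeq\xi^*\hA(V)$, and the sheaf $F'$ of {\rm(\cite{GL}, Theorem 1)} corresponds to $F$ up to a shift.
\end{Pp}
\begin{proof} Restrict $F'$ to $V\times\{0\}$, and shift it so that it equals $\one_L$ on the diagonal. Fix $\hat L_0$. By the convolution property of $F'$, the object $K=F'_{\cdot,\hat L_0}$ is a kernel over $\hat\cL(\tilde V)$.

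By (\cite{GL}, 7.1.4), over $\cU(\tilde L_0)$ it is a shift of $\one_L\ast\one_{L_0}$ tensored by a local system of order four, on which $\ZZ/4\ZZ$ acts faithfully. So $\cN(K)$ descends to the smooth connected variety $\cL(\tilde V)$. It lies in degree zero, as one sees at $\hat L_0$. It is constant on $\cU(\tilde L_0)$ by (\ref{restr}), hence everywhere.

A trivialization of $\cN(K)$ gives a morphism $\hat\cL(\tilde V)\to\epsilon^*\hE(V)$. It is bijective on automorphism groups, so it is an isomorphism. The convolution property gives $F'_{\hat L,\hat M}\simeq K_{\hat L}\ast K_{\hat M}^{-1}$. Finally, $\hat G$ is by definition the stack of liftings of elements of $G$ to the gerb. So the action gives a homomorphism $\xi^*\hA(V)\to\hat G$ over $G$. It is an isomorphism on the kernels, hence an isomorphism.
\end{proof}

\Par{7.2} {\scshape A quaternion obstruction} With $\zeta$ as in 2.4, let $Q_8\subset\SL_2(W)$ be the quaternion group generated by
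$$\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\begin{pmatrix}\zeta&\zeta^2\\\zeta^2&-\zeta\end{pmatrix}.$$
Take $V=k^2$. The $k$-points of $\hA(V)$ define a class $\kappa\in\H^3(\ASp(V)(k),\Qlb^*)$ in the cohomology of the abstract group.

\begin{Pp}\label{quat} The pull-back of $\kappa$ to $Q_8$ is nonzero.
\end{Pp}
\begin{proof} The image of $Q_8$ in $\ASp(V)$ is $\bar Q=Q_8/\{\pm1\}$. Each of its three involutions acts nontrivially on $V$.

\Step1 Let $\sigma$ be one of them. We show that $\kappa$ is nonzero on $\langle\sigma\rangle$. Choose the base point $L$ so that $M=\sigma L$ is transverse to $L$, and set $K=\one_L\ast\one_M[-1]$. For an isomorphism $\eta:K\ast\sigma K\to\one_L$, the class in $\H^3(\langle\sigma\rangle,\Qlb^*)=\{\pm1\}$ is the ratio of the two maps
$$\eta\ast K,\ \ K\ast\sigma\eta:\ K\ast\sigma K\ast K\to K.$$
Take for $\eta$ the map (\ref{restr}). The three factors $\Qlb[-1]$ keep their order under both maps, so they contribute no sign. We must therefore compare the two maps
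$$\one_L\ast\one_M\ast\one_L\ast\one_M\to\one_L\ast\one_M[2]$$
given by restricting to zero the second factor and the third factor respectively.

Choose $l\in L$ with $\omega(\sigma l,l)=\frac12$, and use the coordinates $yl$ on $L$ and $z\sigma l$ on $M$. Up to an even shift, the stalk of the source at $0$ is the line $\H^2_c(\A^2,\Psi([yz]/2))$. The two maps are restriction to an axis followed by the trace, one for each axis. So their ratio is the scalar by which the involution $(y,z)\mapsto(z,y)$ acts on this line.

The Frobenius of $\FF_q$ acts on the line by $\sum_{y,z\in\FF_q}(-1)^{\tr yz}=q$. Its composition with the involution acts by
$$\sum_{y\in\FF_{q^2}}(-1)^{\tr_{\FF_q/\FF_2}(y^{q+1})}=1-(q+1)=-q.$$
So the ratio is $-1$.

\Step2 The group $\H^3(\bar Q,\Qlb^*)\simeq\H^4(\bar Q,\ZZ)$ has the $\FF_2$-base $a^2,ab,b^2$, where $a,b$ are the first Chern classes of two generating characters. The only class which is nonzero on all three subgroups of order two is $a^2+ab+b^2$. This is $c_2$ of the sum of the three nontrivial characters.

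On $Q_8$ that sum is $\on{Sym}^2\varrho$, where $\varrho$ is the irreducible complex representation of dimension two. One has $c_2(\on{Sym}^2\varrho)=4c_2(\varrho)$. Since $Q_8$ acts freely on the unit sphere of $\varrho$, the class $c_2(\varrho)$ generates $\H^4(Q_8,\ZZ)=\ZZ/8\ZZ$. So $4c_2(\varrho)\ne0$.
\end{proof}

The computation in Step 1 is of the same nature as the sign problem of Bernstein and Deligne, solved in \cite{GH3} for $p$ odd.

\Par{7.3} {\scshape Proof of Theorem \ref{questions}} Here algebraic groups are of finite type in the usual sense. Extensions by $B(\ZZ/4\ZZ)$ are insensitive to perfection.

\smallskip
1) Suppose that $\hat G=G_1/G_0$ is such a presentation. The kernel of $G_0\to G_1$ is $\mu_4$. The image of $G_0$ is central, so $G_1$ moves each element of $G_0$ only by elements of $\mu_4$. Hence the neutral component of $G_1$ acts trivially on $G_0$. This component maps onto $G$. So we may replace $G_1$ by it, and $G_0$ by its preimage.

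Choose a set-theoretic section $G(k)\to G_1(k)$, and lift its 2-cocycle to a cochain $f$ with values in $G_0(k)$. The class of $\hat G(k)$ is represented by the coboundary of $f$. Since $\Qlb^*$ is divisible, the inclusion of $\mu_4$ extends to a character of $G_0(k)$. Applying this character to $f$, we see that the class vanishes in $\H^3(G(k),\Qlb^*)$. This contradicts Propositions \ref{compare} and \ref{quat}, because $Q_8\subset\SL_2(W_2)\subset G(k)$.

\smallskip
2) By Propositions \ref{upper} and \ref{compare}, $\hat G$ is induced from a class $c\in\H^3(BG,\ZZ/2\ZZ)$. Let $M\subset k[G]$ be a finite-dimensional $G$-submodule containing the constants. View it as a vector group containing $\ZZ/2\ZZ$.

As $G$ is affine, $\H^*(BG,M)$ is the rational cohomology of $G$. Rational cohomology commutes with filtered colimits, and $k[G]$ is acyclic. So $c$ vanishes in $\H^3(BG,M)$ for $M$ large. Then $c$ is the boundary of a class in $\H^2(BG,M/(\ZZ/2\ZZ))$, that is, of an extension of affine algebraic groups
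$$1\to M/(\ZZ/2\ZZ)\to G_1\to G\to1.$$
Let $G_1$ act on $M$ through $G$. Then $M\to G_1$ is a crossed module with class $c$. Take $G_0=(M\times\ZZ/4\ZZ)/(\ZZ/2\ZZ)$.

\smallskip
3) Fix a $k$-point $\hat M$. An object of $W(\tilde V)$ is a perverse family $K_{\hat L}$ with associative isomorphisms $F_{\hat L,\hat N}\ast K_{\hat N}\simeq K_{\hat L}$. Such a family is $F_{\cdot,\hat M}\ast A$ for $A=K_{\hat M}$, and morphisms are those of $A$. Over $\cU(\tilde N)$, the family is obtained by a relative Fourier transform from the constant family $F_{\hat N,\hat M}\ast A$. So it is perverse exactly when $A$ is, up to a fixed shift.

Thus $W(\tilde V)\simeq\cH_{\tilde M}$. Our functor becomes the functor $\cF_{\hat M}$ of (\cite{GL}, 7.1.7), whose essential image is $W(\hat\cL(\tilde V))$ by definition. We must show that it is fully faithful.

It is shown in {\it loc.\,cit.} that over any chart $\cU(\tilde N)$ this functor is the composition of an equivalence, of $\bar\pi_!$, and of a Fourier transform. Here $\bar\pi:N^*\to\on{Sym}^{*2}(\tilde N^*)$ is the squaring map, which is finite and radicial. So $\cF_{\hat M}$ followed by restriction to any one chart is fully faithful. In particular, $\cF_{\hat M}$ is faithful.

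Now let $u:\cF_{\hat M}(A)\to\cF_{\hat M}(A')$. Pick a point in the support of each simple constituent of $\cF_{\hat M}(A)$, and choose $\tilde N$ transverse to these finitely many lagrangians. There is $f:A\to A'$ such that $u-\cF_{\hat M}(f)$ vanishes over $\cU(\tilde N)$. Its image is a quotient of $\cF_{\hat M}(A)$ vanishing over $\cU(\tilde N)$. By the choice of $\tilde N$, this image is zero. So $u=\cF_{\hat M}(f)$. \hfill$\square$

\Sec{8. The local field case}

\noindent We prove Theorem \ref{loop}.

\Par{8.1} First we show that the order is at most $2$. We may assume $p=2$. Then $\RG_c(\A^d,\ZZ/2\ZZ)=0$ for $d>0$, because projective spaces are acyclic for $\ZZ/2\ZZ$ by Artin--Schreier theory.

The space $\Gr$ is an increasing union of proper Schubert varieties. Each of them is paved by affine spaces, exactly one of which is a point (\cite{Zh}, Section 1.4). So each is acyclic. By proper base change,
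$$\RG(S\times\Gr,\ZZ/2\ZZ)=\RG(S,\ZZ/2\ZZ)$$
for all $S$. The map $B\sG^+\to B\sG$ is a locally trivial fibration with fibre $\Gr$. Hence
$$\H^3(B\sG,\mu_2)\simeq\H^3(B\sG^+,\mu_2).$$

The group $\sG^+$ preserves the admissible lattice $2\Lambda$, and each $a_g$ vanishes on it. By Lemma \ref{reduction} and 5.2, the extension over $\sG^+$ is pulled back from $\hA(\frac12\Lambda/2\Lambda)$. Here $\frac12\Lambda/2\Lambda\simeq W_2^{2r}$. By Theorem \ref{order}, the square of the extension splits over $\sG^+$, hence over $\sG$.

\Par{8.2} It remains to show that the extension does not split. We may assume $r=1$. Let $N=pWx_1\oplus Wy_1$, and let $\sG'\subset\sG$ be its stabilizer. It is isomorphic to $\sG^+$, and acts on the Heisenberg group of $N^\perp/N=k^2$ through $G_{1,1}$. The extension over $\sG'$ is pulled back from $\hA(k^2)$. For $p=2$, it is nontrivial on $Q_8\subset\sG'(k)$ by Proposition \ref{quat}.

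Let $p$ be odd, and take $L_0=\Lambda$. There is a splitting $\sigma^+(g)=(g,\one_{L_0})$ over $\sG^+$. By Lemma \ref{connected}, there is also a splitting $\sigma'$ over $\sG'$, pulled back from $\SL_2(k)$.

Let $T\subset\sG^+\cap\sG'$ be the Teichm\"uller diagonal torus. In either group, the inclusion of $T$ is a product of maps to elementary matrices, hence a product of commutators. So any two splittings over that group are isomorphic as sections over $T$. A splitting over $\sG$ would therefore give $\sigma^+|_T\simeq\sigma'|_T$.

Write $K_g=\cE(g)\otimes\sigma'(g)$ on the big cell of $\SL_2(k)$. Since $\sigma^+(t)K_g=K_{tg}$, the local system $\cE$ would be invariant under translation by $T$. But $\cE(g)\simeq\Gamma(c_g)$ by Lemma \ref{SL2}. For $p$ odd and $m=1$, the sheaf $\Gamma$ is the quadratic Kummer sheaf on $\mathbb G_m$, which is not constant. This contradiction finishes the proof. \hfill$\square$

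\end{document}
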